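# DESCENTS, CLASS POLYNOMIALS, AND THE KAZHDAN–LUSZTIG BASIS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The chromatic symmetric functions of unit interval graphs belong to a larger family. Each permutation $w$ has a Kazhdan–Lusztig element $K_w$ in the Hecke algebra, and the irreducible character values at $K_w$ assemble into a symmetric function $\mathrm{ch}(K_w)$. If $w$ avoids 312, then $\omega\,\mathrm{ch}(K_w)$ is the chromatic quasi-symmetric function of a unit interval graph [3], and it has a descent expansion of the kind studied by Chow [2]. The $e$-positivity conjectures for these graphs are now theorems [12, 15]. What remains is Haiman's conjecture [9] that $\mathrm{ch}(K_w)$ is $h$-positive, with unimodal coefficients, for every $w$. McNulty has established it for $n\le 10$ [13] and for the coefficients indexed by hooks [14].

We fall short of proving Haiman's conjecture. We prove instead a positivity theorem in a different basis, which holds for all permutations and all affine permutations: *the class polynomials of every Kazhdan–Lusztig element have nonnegative coefficients.* Class polynomials determine all character values, and in the affine case they also govern affine Deligne–Lusztig varieties [10]. Those of the standard basis have negative coefficients, so the theorem requires cancellation across a whole Bruhat interval. The closest earlier results known to us concern the finite symmetric group. Abreu and Nigro [1] treat unit interval graphs by counting increasing forests, and the class of $n$-cycles is covered by [14].

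In section 3 we prove a general expansion theorem, in which one may choose a sequencing of the integers separately for each permutation. In section 4 we make a choice that yields the class polynomials. In section 5 we return to symmetric functions. There we deduce that Haiman's positivity holds after the substitution $X\mapsto X/(1-q)$. We also show that at $q=1$ the conjecture itself is equivalent to a statement about descents that looks much weaker.

## 2. Preliminaries

Fix $n\ge 2$. Let $W$ be the group of *affine permutations*, that is, bijections $x$ of $\mathbb Z$ with $x(i+n)=x(i)+n$. Those preserving $[n]=\{1,\dots,n\}$ form the symmetric group $S_n$. Pairs of integers are always counted up to simultaneous translation by $n$. The length $\ell(x)$ is the number of pairs inverted by $x$.

The group $W$ is generated by the simple reflections $s_0,\dots,s_{n-1}$ and the shift $\pi(i)=i+1$, which has length zero. The Bruhat order is generated by the relations $tx<x$, where $t$ is the reflection exchanging two incongruent integers $i<j$ with $x^{-1}(i)>x^{-1}(j)$. Lower intervals in this order are finite.

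The Hecke algebra $H$ over $\mathbb Z[q^{\pm1/2}]$ has a basis $\{T_x\}$, with $T_xT_y=T_{xy}$ when lengths add and $T_s^2=(q-1)T_s+q$. The $T_x$ with $x\in S_n$ span a subalgebra $H_n$. We write $[T_x]\,h$ for the coefficient of $T_x$ in $h$, and
$$K_w=\sum_{x\le w}P_{x,w}(q)\,T_x$$
for the Kazhdan–Lusztig element of $w$.

We need two known results. The first is due to Dyer and Lehrer [4] for finite Weyl groups, to Grojnowski and Haiman [8] for Kac–Moody Weyl groups, and to Gobet [7] for all Coxeter groups. It extends to $W$ because multiplication by $T_\pi$ permutes both bases.

**Proposition 1.** *For all $w,x,y\in W$ we have $[T_x]\,K_wT_y\in\mathbb N[q]$.*

The second is due to Geck and Pfeiffer [5] for $S_n$ and to He and Nie [11] for $W$.

**Proposition 2.** *If $x$ has minimal length in its conjugacy class $\mathcal O$, then the image $T_{\mathcal O}$ of $T_x$ in $H/[H,H]$ depends only on $\mathcal O$. These images form a basis of $H/[H,H]$. The same holds for $S_n$ and $H_n$.*

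The *class polynomials* $f_{w,\mathcal O}$ of $K_w$ are defined by
$$K_w\equiv\sum_{\mathcal O}f_{w,\mathcal O}(q)\,T_{\mathcal O}\pmod{[H,H]}.$$
For $w\in S_n$ we define $f_{w,\mu}$ in the same way inside $H_n$, indexing classes by their cycle types $\mu$.

The usual recursion for reducing $T_x$ modulo commutators has coefficients $q$ and $q-1$. For example, $T_{s_1s_2s_1}\equiv(q-1)T_{s_1s_2}+qT_{s_1}$. This makes $f_{w,\mathcal O}$ positive as a polynomial in $q-1$, but does not make it positive in $q$.

For $h\in H_n$ put $\mathrm{ch}(h)=\sum_\lambda\chi_q^\lambda(h)s_\lambda$, where the $\chi_q^\lambda$ are the irreducible characters. We write $X_G$ for Stanley's chromatic symmetric function [19], $Q_{S,d}$ for Gessel's fundamental quasi-symmetric functions, and $\#\mu$ for the number of parts of $\mu$.

## 3. The Fundamental Theorem

In Chow's version of Stanley's expansion [2, Theorem 1], one chooses a labelling for each acyclic orientation, and different choices give different corollaries. Our theorem has a similar freedom, but the choices must be compatible with one another.

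Let $V$ be the set of functions $\eta:\mathbb Z\to\mathbb R$ with $\eta(i+n)=\eta(i)+1$. Give it the distance
$$\|\eta-\eta'\|^2=\sum_{i=1}^n(\eta(i)-\eta'(i))^2 .$$
Any set of residue representatives may be used in this sum. Hence $W$ acts on $V$ by isometries, via $(x\eta)(i)=\eta(x^{-1}(i))$.

Call $\eta$ *regular* if it is injective. A *sequencing* of a regular $\eta$ is an element $y\in W$ that lists the integers in increasing order of their $\eta$-values. Equivalently, $y^{-1}\eta$ is increasing. A sequencing exists and is unique up to right multiplication by a power of $\pi$.

**Definition.** Let $I$ be a finite order ideal of $W$. A *placement* of $I$ assigns a regular $\eta_x\in V$ to each $x\in I$. It is *expanding* if
$$\|x\eta_x-x'\eta_{x'}\|\ \ge\ \|\eta_x-\eta_{x'}\|\qquad\text{for all }x,x'\in I.$$

We need two small lemmas.

**Lemma 1.** *Let $x,y\in W$.*

1. *Each of $T_{xy}T_y^{-1}$ and $T_y^{-1}T_{yx}$ is a power of $q$ times $T_x$, plus a combination of elements $T_z$ with $z<x$.*
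2. *$T_yT_x$ is a combination of elements $T_{yz}$ with $z\le x$.*

*Proof.* For a simple reflection $s$ we have $T_{sz}=T_s^{\pm1}T_z$ and $T_{zs}=T_zT_s^{\pm1}$. So each element in part 1 is obtained from a reduced word for $x$ by replacing each letter $s$ with $T_s^{\pm1}$. Now use $T_s^{-1}=q^{-1}T_s+(q^{-1}-1)$ and the subword property of the Bruhat order. Part 2 also follows from the subword property, since $T_zT_s$ is a combination of $T_z$ and $T_{zs}$. ∎

**Lemma 2.** *If $p,p'\in V$ are increasing and $z<d$, then $\|zp-p'\|<\|dp-p'\|$.*

*Proof.* We may assume $z=td$, where $t$ exchanges $i<j$ and $d^{-1}(i)>d^{-1}(j)$. Put $a=(dp)(i)$ and $b=(dp)(j)$, so that $a>b$. Applying $t$ exchanges these two values. This lowers the squared distance to $p'$ by $2(a-b)(p'(j)-p'(i))$, which is positive. ∎

**Theorem 1.** *Take an expanding placement of $I$, and let $y_x$ be a sequencing of $\eta_x$. Then every $h$ in the span of $\{T_x:x\in I\}$ satisfies*
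$$h=\sum_{x\in I}\xi_x(h)\;T_{xy_x}T_{y_x}^{-1},\qquad\text{where}\quad \xi_x(h)=[T_{xy_x}]\,hT_{y_x}.$$
*If $w\in I$, then $\xi_x(K_w)\in\mathbb N[q]$ for every $x\in I$.*

*Proof.* By Lemma 1, the elements $b_x=T_{xy_x}T_{y_x}^{-1}$ form a basis of the span in question. Clearly $\xi_x(b_x)=1$. So it suffices to show that $\xi_x(b_{x'})=0$ when $x\ne x'$.

Write $y=y_x$, $y'=y_{x'}$ and $d=y'^{-1}y$. Then
$$b_{x'}T_y=T_{x'y'}\cdot T_{y'}^{-1}T_{y'd}.$$
By Lemma 1 this is a combination of elements $T_{x'y'z}$ with $z\le d$. Suppose that $\xi_x(b_{x'})\ne0$. Then $xy=x'y'z$ for some $z\le d$, and $z\ne d$ because $x\ne x'$.

The functions $p=y^{-1}\eta_x$ and $p'=y'^{-1}\eta_{x'}$ are increasing. Lemma 2 therefore gives
$$\|x\eta_x-x'\eta_{x'}\|=\|zp-p'\|<\|dp-p'\|=\|\eta_x-\eta_{x'}\|.$$
This contradicts the assumption that the placement is expanding. The last assertion is Proposition 1. ∎

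A constant placement is expanding, and it gives the twisted standard bases of [7]. What is new in Theorem 1 is that the twist may vary with $x$.

## 4. Class Polynomials

We can now state the main result.

**Theorem 2.** *Let $w\in W$. To each $x\le w$ one can attach $y_x\in W$ so that $c_x=y_x^{-1}xy_x$ has minimal length in its conjugacy class and*
$$K_w=\sum_{x\le w}\xi_x(K_w)\;T_{y_x}T_{c_x}T_{y_x}^{-1},\qquad \xi_x(K_w)=[T_{xy_x}]\,K_wT_{y_x}.$$
*Consequently*
$$f_{w,\mathcal O}=\sum_{x\in\mathcal O,\ x\le w}\xi_x(K_w)\ \in\ \mathbb N[q]$$
*for every conjugacy class $\mathcal O$.*

Finding short conjugates of $x$ from points that $x$ moves little is an idea of He and Nie [11], and related fixed-point equations occur in Waldspurger's work [20]. The difficulty here is to choose such points for all $x$ at once, in an expanding way.

### Cycles and crossings

Fix $x\in W$ and put $\sigma=x^{-1}$, so that $(x\eta)(i)=\eta(\sigma i)$. A *cycle* is an orbit on $\mathbb Z$ of the group generated by $\sigma$ and translation by $n$. If a cycle consists of $k$ residue classes, then there is an integer $m$ with $\sigma^k(i)=i+mn$ throughout the cycle. We call $\nu=m/k$ the *slope* of the cycle and of its elements, and we put $g=\gcd(k,m)$.

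For regular $\eta$ and $\eta'$, let $D(\eta,\eta')$ be the number of pairs that they order differently. This number is invariant under $W$, and $D(p,zp)=\ell(z)$ if $p$ is increasing. Hence if $y$ is a sequencing of $\eta$ and $p=y^{-1}\eta$, then
$$\ell(y)=D(p,\eta),\qquad \ell(xy)=D(p,x\eta),\qquad \ell(y^{-1}xy)=D(\eta,x\eta).\tag{4.1}$$
Every conjugate of $x$ arises in this way from some regular $\eta$.

Say that a pair $\{i,j\}$ *crosses* if $\eta$ and $x\eta$ order it differently. Let $N(x)$ be the number of $\sigma$-orbits of pairs whose two elements have different slopes.

**Lemma 3.** *For every regular $\eta$,*
$$D(\eta,x\eta)\ \ge\ N(x)+\sum_{\text{cycles}}(g-1).$$

*Proof.* If $i$ has slope $\nu$, then $\eta(\sigma^ti)=t\nu+O(1)$ as $t\to\pm\infty$. So when $i$ and $j$ have different slopes, the difference $\eta(\sigma^ti)-\eta(\sigma^tj)$ changes sign. Each of the $N(x)$ orbits therefore contains a crossing pair.

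Now fix a cycle, and put $k'=k/g$ and $m'=m/g$. Let $S$ be an orbit within the cycle of the map $\rho(i)=\sigma^{k'}(i)-m'n$. Then $\rho$ permutes $S$ as a $g$-cycle. Hence $\rho$ inverts at least $g-1$ pairs of $S$, with respect to the order given by $\eta$.

If $\{i,j\}$ is such a pair, then $\{\sigma^ti,\sigma^tj\}$ crosses for some $t$ with $0\le t<k'$. The $k$ integers $\sigma^ti$, for $i\in S$ and $0\le t<k'$, are mutually incongruent modulo $n$. So we obtain at least $g-1$ distinct crossing pairs inside the cycle. ∎

### The placement

Let $I=\{x:x\le w\}$. Fix an increasing $o\in V$ such that $1,o(1),\dots,o(n)$ are linearly independent over $\mathbb Q$.

Take $x\in I$ and an element $i$ of one of its cycles. The function $t\mapsto o(\sigma^ti)-t\nu$ has period $k$ and takes $k$ distinct values. By minimizing it, we find an element $a$ of the cycle, unique up to translation by $n$, such that
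$$o(\sigma^ta)>o(a)+t\nu\qquad(0<t<k).\tag{4.2}$$
We call $a$ and its translates the *leaders* of the cycle.

Put $\delta_0=0$, and $\delta_t=k-t$ for $0<t<k$. Given a positive integer $M$ and a real number $\epsilon>0$, define $\eta_x$ on the cycle by
$$\eta_x(\sigma^ta+rn)=o(a)+(M+t)\nu+r+\epsilon\,\delta_t\qquad(0\le t<k,\ r\in\mathbb Z).$$
Let $\eta_x^0$ be given by the same formula with $\epsilon=0$. It satisfies $\eta^0_x(\sigma i)=\eta^0_x(i)+\nu$ for every $i$ in the cycle.

We will use the two $n$-periodic functions
$$u_x=\eta_x-o,\qquad v_x=x\eta_x-\eta_x .$$
At a leader we have
$$u_x=M\nu,\qquad v_x=\nu+(k-1)\epsilon .$$
At any other element $\sigma^ta+rn$ we have
$$u_x=M\nu-\bigl(o(\sigma^ta)-o(a)-t\nu\bigr)+\epsilon\delta_t,\qquad v_x=\nu-\epsilon .$$

The set $I$ is finite, and the values of each $\eta_x^0$ lie in finitely many cosets of $\mathbb Z$. Using (4.2), we can therefore choose $M$ large and then $\epsilon$ small so that the following hold for all $x,x'\in I$.

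1. At every non-leader of slope $\nu$ we have $u_x<M\nu$.
2. If the slope of $i$ for $x$ exceeds the slope of $j$ for $x'$, then $u_x(i)>u_{x'}(j)$ and $v_x(i)>v_{x'}(j)$.
3. If $\eta_x^0(i)<\eta_x^0(j)$, then $\eta_x(i)<\eta_x(j)$.

These conditions imply the key monotonicity property
$$u_x(i)>u_{x'}(j)\ \Longrightarrow\ v_x(i)\ge v_{x'}(j).\tag{4.3}$$
If the slopes differ, this follows from condition 2. If both slopes equal $\nu$, then $u_{x'}(j)<M\nu$, so $j$ is not a leader for $x'$. In that case $v_{x'}(j)=\nu-\epsilon$, which is the smallest value possible at slope $\nu$.

*Proof of Theorem 2.* There are four things to check.

*Each $\eta_x$ is regular.* By condition 3, we need only consider integers $i\ne j$ with $\eta_x^0(i)=\eta_x^0(j)$. By the choice of $o$, they lie in the same cycle, say $i=\sigma^ta+rn$ and $j=\sigma^{t'}a+r'n$. Their values agree exactly when $(t-t')\nu=r'-r$. Thus each value of $\eta_x^0$ on the cycle is shared by exactly $g$ integers, one for each $t'\equiv t \pmod{k/g}$ with $0\le t'<k$. These integers have different values of $\delta$, so $\eta_x$ separates them.

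*The placement is expanding.* We have
$$\eta_x-\eta_{x'}=u_x-u_{x'},\qquad x\eta_x-x'\eta_{x'}=(u_x-u_{x'})+(v_x-v_{x'}).$$
By (4.3), the product $(u_x-u_{x'})(v_x-v_{x'})$ is nonnegative at every integer. The required inequality therefore holds in each coordinate.

Now let $y=y_x$ be a sequencing of $\eta_x$, and put $c=y^{-1}xy$.

*The lengths of $y$ and $c$ add.* Suppose that $i<j$ and $\eta_x(i)>\eta_x(j)$. Since $o$ is increasing, $u_x(i)>u_x(j)$. Then (4.3) gives $v_x(i)\ge v_x(j)$, and hence $(x\eta_x)(i)>(x\eta_x)(j)$. So every inversion of $\eta_x$ is an inversion of $x\eta_x$. By (4.1), $\ell(xy)=\ell(y)+\ell(c)$. Since $xy=yc$, it follows that
$$T_{xy}T_y^{-1}=T_yT_cT_y^{-1}.$$

*The element $c$ has minimal length.* We count the crossing pairs of $\eta_x$ in three cases.

- Suppose $i$ and $j$ have different slopes. By condition 2, the difference $\eta_x(\sigma^ti)-\eta_x(\sigma^tj)$ is strictly monotone in $t$. So the orbit of $\{i,j\}$ contains exactly one crossing pair.
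- Suppose the slopes are equal and $\eta^0_x(i)\ne\eta^0_x(j)$. Then $\sigma$ preserves the difference of these two values. By condition 3, the pair does not cross.
- Suppose $\eta^0_x(i)=\eta^0_x(j)$. Then the pair is ordered by $\delta$. Applying $\sigma$ lowers $\delta$ by one, except at a leader, where $\delta$ jumps from $0$ to $k-1$. So the pair crosses exactly when it contains a leader. There are $g-1$ such pairs in each cycle.

Thus $\ell(c)=N(x)+\sum(g-1)$, which is minimal by Lemma 3 and (4.1).

Theorem 1 now gives the stated expansion of $K_w$. Modulo commutators, $T_yT_cT_y^{-1}$ equals $T_{\mathcal O}$, where $\mathcal O$ is the class of $x$. This gives the formula for $f_{w,\mathcal O}$. ∎

For ordinary permutations the construction takes a familiar form. Write $x\in S_n$ in cycle notation, starting each cycle at its least element and listing the cycles in increasing order of least elements. Let $\hat x\in S_n$ be the permutation whose one-line notation is obtained by erasing the parentheses.

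**Corollary 1.** *For $w\in S_n$ and $\mu\vdash n$,*
$$f_{w,\mu}=\sum_{x\le w\text{ of cycle type }\mu}[T_{x\hat x}]\,K_wT_{\hat x}\ \in\ \mathbb N[q].$$

*Proof.* All slopes are zero, and the leader in $[n]$ of each cycle is its least element. For small $\epsilon$, the values of $\eta_x$ on $[n]$ lie in an interval of length less than one. They order each cycle as $a,\,x(a),\,x^2(a),\dots$, and they order the cycles by their leaders. So we may take $y_x=\hat x$, and the expansion in Theorem 2 takes place inside $H_n$. ∎

For example, let $w$ be the longest element of $S_3$. Then $K_wT_y=q^{\ell(y)}K_w$, so each $x$ contributes $q^{\ell(\hat x)}$. We obtain $f_{w,111}=1$, $f_{w,21}=2+q$ and $f_{w,3}=1+q$. This agrees with the reduction of $T_{s_1s_2s_1}$ given in section 2.

## 5. Symmetric Functions and Descents

We first translate Corollary 1 into the language of symmetric functions. Square brackets denote plethystic substitution.

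**Corollary 2.** *For every $w\in S_n$,*
$$\mathrm{ch}(K_w)\Bigl[\frac{X}{1-q}\Bigr]=\sum_{\mu\vdash n}\frac{q^{\ell(w)-n+\#\mu}\,f_{w,\mu}(q^{-1})}{(1-q)^{\#\mu}}\;h_\mu .$$
*In particular, the left side is $h$-positive. The coefficient of $h_\mu$ remains positive after multiplication by $(1-q)^{\#\mu}$.*

*Proof.* By Ram's formula [16], an element $x$ of minimal length with cycle type $\mu$ satisfies
$$\mathrm{ch}(T_x)=(q-1)^{-\#\mu}\,h_\mu[(q-1)X].$$
Therefore
$$\mathrm{ch}(K_w)\Bigl[\frac X{q-1}\Bigr]=\sum_\mu (q-1)^{-\#\mu}f_{w,\mu}(q)\,h_\mu .$$
Now replace $q$ by $q^{-1}$. The Schur coefficients of $\mathrm{ch}(K_w)$ are palindromic about $q^{\ell(w)/2}$ [9], so the left side becomes $q^{\,n-\ell(w)}\,\mathrm{ch}(K_w)[X/(1-q)]$. Rearranging gives the formula, and positivity follows from Corollary 1. ∎

The substitution in Corollary 2 cannot simply be undone, because its inverse does not preserve $h$-positivity. The content of Theorem 2 lies in the grading by $q$, whereas Haiman's conjecture is open even at $q=1$. Our last theorem describes what is missing at $q=1$.

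Let $\chi_w$ be the value of $\mathrm{ch}(K_w)$ at $q=1$. Haiman [9] proved that $\chi_w$ is Schur-positive. The cone spanned by the ribbon Schur functions lies between the $h$-positive and Schur-positive cones. It is much larger than the former, since it is stable under $\omega$ and so contains every $e$-positive function. Nevertheless, reaching this cone is enough.

**Theorem 3.** *The following statements, each quantified over all $d$ and all $w\in S_d$, are equivalent.*

(a) *$\chi_w$ is $h$-positive.*

(b) *$\chi_w$ is a nonnegative combination of ribbon Schur functions.*

(c) *$\langle F,\chi_w\rangle\ge0$ for every $Q$-positive symmetric function $F$ of degree $d$.*

(d) *$\langle X_G,\chi_w\rangle\ge0$ for every graph $G$ with $d$ vertices.*

The proof uses immanants. Let $F$ be a symmetric function of degree $d$, and let $\theta_F$ be the class function on $S_d$ with characteristic $F$. For a $d\times d$ matrix $Z$ put
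$$\mathrm{Imm}_F(Z)=\sum_{x\in S_d}\theta_F(x)\prod_i z_{i,x(i)}.$$
The Kazhdan–Lusztig immanants $\mathrm{Imm}_w$ of Rhoades and Skandera [17] satisfy
$$\mathrm{Imm}_F=\sum_{w\in S_d}\langle F,\chi_w\rangle\,\mathrm{Imm}_w .\tag{5.1}$$

Now let $Z$ be a square matrix of indeterminates, of any size. For multisets $A$ and $B$ of indices with $|A|=|B|$, let $Z_{A,B}$ be the submatrix with rows $A$ and columns $B$, repetitions included. We use two facts.

- The nonzero polynomials $\mathrm{Imm}_w(Z_{A,B})$ form a basis $\mathcal B$ of the polynomial ring in the entries of $Z$, namely the dual canonical basis [18].
- If $b\in\mathcal B$, then $(\det Z)\,b\in\mathcal B$ [21].

*Proof of Theorem 3.* Each $h_\lambda$ is a sum of ribbon Schur functions, so (a) implies (b). By Gessel [6], the scalar product of $F$ with the ribbon indexed by $S$ is the coefficient of $Q_{S,d}$ in $F$. So (b) implies (c). Every $X_G$ is $Q$-positive by [2, Theorem 1], so (c) implies (d).

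Assume (d). Write $F(Z)$ for $F$ evaluated at the eigenvalues of $Z$. Expanding $F$ in power sums, and each $\mathrm{tr}(Z^k)$ as a sum over closed walks, gives
$$F(Z)=\sum_{|A|=\deg F}\frac{\mathrm{Imm}_F(Z_{A,A})}{A!},\tag{5.2}$$
where $A!$ is the product of the factorials of the multiplicities in $A$. By (5.1), (5.2) and (d), the polynomial $X_G(Z)$ is a nonnegative combination of elements of $\mathcal B$ for every graph $G$.

Fix $\lambda\vdash d$, padded with zeros to have $d$ parts, and take $Z$ of size $d$. Let $G$ be the complete $d$-partite graph with parts of sizes $\lambda_1+1,\dots,\lambda_d+1$. A proper coloring of $G$ with $d$ colors must use exactly one color on each part. So in $d$ variables, $X_G$ is a positive multiple of $e_d\,m_\lambda$. It follows that $(\det Z)\,m_\lambda(Z)$ is a nonnegative combination of elements of $\mathcal B$.

Multiplication by $\det Z$ maps $\mathcal B$ injectively into itself. Hence $m_\lambda(Z)$ is also a nonnegative combination of elements of $\mathcal B$. Now extract the part that is linear in each row and each column. By (5.2) and (5.1), this part equals
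$$\sum_{w\in S_d}\langle m_\lambda,\chi_w\rangle\,\mathrm{Imm}_w(Z).$$
Therefore $\langle m_\lambda,\chi_w\rangle\ge0$ for every $w$, which is (a). ∎

The proof shows that it would suffice to establish (d) for complete multipartite graphs. It uses (d) in degree $2d$ to obtain (a) in degree $d$, so the equivalence does not hold one permutation at a time. We do not know how to prove (b).
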